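\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\K}{\mathbf{K3}}
\newcommand{\Kb}{\overline{\mathbf{K3}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\Mod}{\operatorname{Mod}}
\def\x{\times}

\begin{document}

\title{Broken Lefschetz fibrations and spin $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the broken genus of $\#m\K\,\#\,n(S^2\x S^2)$ for all $m,n\geq1$, and show that every connected sum of the standard simply-connected blocks has broken genus at most four. We also prove that a simply-connected spin $4$-manifold of broken genus at most two satisfies $2\eu\geq3|\sigma|$, and is an elliptic surface $E(2m)$ if $2\eu=-3\sigma$. In particular, every exotic $\K$ surface has broken genus at least three.
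\end{abstract}

\maketitle

\section{Introduction}

A broken Lefschetz fibration is a map from a $4$-manifold to a surface whose singularities are Lefschetz points and circles of indefinite folds. These maps were introduced by Auroux, Donaldson and Katzarkov \cite{ADK}. Every closed oriented $4$-manifold $X$ admits a \emph{simplified} one (an SBLF), with base $S^2$, connected fibers and at most one fold circle \cite{B1,B2,L,W,BS}. The smallest genus of an SBLF on $X$ is the \emph{broken genus} $g(X)$, a diffeomorphism invariant defined by Baykur in \cite{B}.

Baykur computed this invariant for the blocks $\#a\CP\#b\CPb$, $\#n(S^2\x S^2)$, $\K$ and $\Kb$, where it is at most two. He asked for its value on the remaining standard spin manifolds
\[ X_{m,n}=\#m\K\,\#\,n(S^2\x S^2),\qquad m\geq1,\ n\geq0, \]
with each orientation. The upper bounds for $g(X_{m,0})$ in \cite{B} grow linearly with $m$. The lower bounds there for simply-connected manifolds rest on the classification of genus one fibrations, due to Baykur--Kamada and Hayano \cite{BK,H1,H2,H3} (see also Behrens \cite{Be}), and so they stop at two. To our knowledge, no simply-connected $4$-manifold was known to have broken genus greater than two.

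Our main result, Theorem~\ref{main}, is that
\[ g(X_{m,n})=\begin{cases}2&\text{if } n\geq m,\\ 3&\text{if } 1\leq n<m,\end{cases} \]
that $g(\K\#\K)=3$, and that $3\leq g(\#m\K)\leq4$ for $m\geq3$. The same holds with the opposite orientation, except that for $n=m-1\geq1$ we only show that the value is two or three. Thus Baykur's problem is solved outside two one-parameter families, and on these it is solved up to an error of one.

The article is organized as follows. Section~\ref{Prelim} collects the moves and the known results that we need. In Section~\ref{Lower} we prove that a spin $4$-manifold with $b_1=0$ and broken genus at most two satisfies $2\eu\geq3|\sigma|$, and that $2\eu=-3\sigma$ only for the elliptic surfaces $E(2m)$ (Theorem~\ref{ineq}). This builds on the work of Hayano and Sato on hyperelliptic fibrations \cite{HS1,HS2}, and on a use of pseudo-holomorphic pencils due to Orevkov and Boileau--Orevkov \cite{O,BO}. In Section~\ref{Upper} we show that summing any $X$ with any number of standard blocks raises its broken genus by at most three (Theorem~\ref{plus3}).

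Section~\ref{Values} contains the main theorem and an application to smooth structures (Theorem~\ref{exotic}): every exotic $\K$ surface has broken genus at least three, and infinitely many have broken genus exactly three. The corresponding bound in \cite{B} was two; the larger values obtained there concern fibrations with a prescribed fiber class. The last section lists what remains open.

\section{Preliminaries}\label{Prelim}

Manifolds are smooth and oriented, $\eu$ is the Euler characteristic, $\sigma$ is the signature, and $t_x$ is the right-handed Dehn twist along $x$.

By a \emph{fibration} we mean a map to a surface whose singularities are indefinite folds, indefinite cusps and Lefschetz points of either sign, and which is injective on its singular set. Crossing a fold from its \emph{higher side} to its \emph{lower side} compresses the fiber along the vanishing cycle of the fold. Cusps point into the lower side. An SBLF is a relatively minimal fibration over $S^2$ with connected fibers, no cusps, at most one fold circle, and only positive Lefschetz points, all on the higher side. An SPWF (simplified purely wrinkled fibration \cite{W}) has connected fibers, no Lefschetz points, and one singular circle, which has cusps. The genus of either is that of a higher side fiber.

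We use the following homotopies; see \cite{B1,B2,L} and \cite[Section 3]{BS}. Folds and cusps do not depend on the orientation of the total space, so the moves apply to Lefschetz points of both signs.
\begin{itemize}
\item A \emph{birth} creates a small circle with two cusps, with its higher side inside.
\item One can \emph{unsink} a cusp into a Lefschetz point of either sign on the higher side, whose vanishing cycle meets that of the fold once. Conversely, such a point can be \emph{sunk} into the fold, creating a cusp.
\item One can \emph{push} a Lefschetz point from the lower side of a fold to the higher side. One can \emph{pull} it the other way if the two vanishing cycles are disjoint.
\item One can \emph{wrinkle} a Lefschetz point into a small circle with three cusps, with its higher side inside.
\item Suppose that the lower side of a fold circle without cusps is a disk of regular values. A \emph{flip-and-slip} replaces it by a circle with four cusps, with its higher side inside, and keeps the fibers outside.
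\item Two cusps which point into the same region can be \emph{merged} along an arc, if the fibers over that region are connected.
\end{itemize}

A \emph{hole} is a disk in the base which is bounded by a singular circle, lies on its lower side, and has no folds in its interior. The next lemma is a variant of the procedures in \cite{W,B,BS}.

\begin{lem}\label{holes}
Let $X\to S^2$ be a fibration whose singular circles bound disjoint holes. If the regular fibers outside the holes are connected of genus $G$, then $X$ admits an SPWF of genus $G+1$. In particular $g(X)\leq G+1$ and $g(\overline X)\leq G+1$.
\end{lem}

\begin{proof}
Unsink all cusps and push all Lefschetz points out of the holes. Apply a flip-and-slip to each hole and wrinkle each Lefschetz point. We get disjoint disks with fibers of genus $G+1$, each bounded by a circle with at least three cusps. Merge these circles in a chain. (If there were no singularities, perform a birth.) The result is an SPWF on both $X$ and $\overline X$, and unsinking its cusps gives an SBLF with either orientation.
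\end{proof}

We also need two standard facts on stabilization. First, adding two Lefschetz points of opposite signs, with the same vanishing cycle as an existing Lefschetz point, changes the total space by a connected sum with $S^2\x S^2$ \cite[Example 8.4.6]{GS}. Second, a connected sum with $\CP$ or $\CPb$ is realized by adding a Lefschetz point with trivial vanishing cycle.

In genus one, a relatively minimal Lefschetz fibration over $S^2$ with critical points has total space $E(n)$, by Kas and Moishezon (see \cite{GS}). Hayano \cite{H2} showed that a simply-connected spin $4$-manifold with a genus one SBLF with a fold has signature zero. Hence:

\begin{prop}\label{genusone}
A simply-connected spin $4$-manifold with $\sigma\neq0$ and broken genus at most one is diffeomorphic to some $E(2m)$.
\end{prop}

Now let $X\to S^2$ be a genus two SBLF with a fold. Let $c$ be the vanishing cycle of the fold, and let $v_1,\dots,v_k$ be the Lefschetz vanishing cycles, which we assume to be non-separating. Then $\eu(X)=k-2$. The monodromy $\mu=t_{v_1}\cdots t_{v_k}$ preserves $c$, and induces the trivial mapping class on the torus obtained by compressing $c$ \cite{B1}. Let $\iota$ be the hyperelliptic involution.

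\begin{thm}[Hayano--Sato {\cite[Theorem 1.1 and Proposition 1.3]{HS2}}]\label{HS}
We have $\sigma(X)=-\frac35k+h(\mu)$. Here $h$ is a homomorphism from the stabilizer of $c$ to $\mathbb Q$, with $h(\iota)=0$ and $h(t_v)=-\frac1{15}$ for every non-separating $v\neq c$ disjoint from $c$.
\end{thm}

For a genus two Lefschetz fibration with $k$ non-separating vanishing cycles, $\sigma=-\frac35k$ and $\eu=k-4$.

The quotient of the fiber by $\iota$ is a sphere with six marked points. The curves $v_i$ and $c$ cover arcs $\bar v_i$ and $\bar c$ between marked points, and $t_{v_i}$ covers the half twist along $\bar v_i$. Let $N$ be the complement in $X$ of the lower side $T^2\x D^2$. Then $N$ is a double branched cover of $S^2\x D^2$. Over a smaller disk the branch surface is a six-sheeted braided surface with these half twists as monodromy, and over the remaining collar two of its sheets are joined by the band swept out by $\bar c$. Indeed, this cover is a fibration with the given vanishing cycles, and these determine $N$; see \cite[Sections 2.4 and 4]{HS1}. We will not need the involution to extend over $X$.

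\section{Lower bounds for spin $4$-manifolds}\label{Lower}

This section is devoted to the following result.

\begin{thm}\label{ineq}
Let $X$ be a closed spin $4$-manifold with $b_1(X)=0$ and $g(X)\leq2$. Then
\[ 2\eu(X)\geq3|\sigma(X)|. \]
If $2\eu(X)=-3\sigma(X)$, then $X$ is diffeomorphic to $E(2m)$ for some $m\geq1$.
\end{thm}

By Lemma~\ref{holes}, we may assume that $X$ has an SBLF of genus exactly two. It has no separating vanishing cycles, since these would give surfaces of square $-1$. Suppose it has no fold. Then $k>0$, and Rokhlin's theorem shows that $80$ divides $k$. So $2\eu-3|\sigma|=k/5-8>0$, and we are done. From now on there is a fold, and we keep the notation of Section~\ref{Prelim}.

The spin structure induces a quadratic form $q$ on the mod $2$ homology of the fiber. We have $q(v_i)=1$ and $q(c)=0$, since these curves bound disks with framings $-1$ and $0$ relative to the fiber (compare \cite{St}). Quadratic forms in genus two correspond to partitions of the six marked points into two sets of odd size: $q$ vanishes on the curve over an arc exactly when the arc joins the two sets. Call the points of the two sets black and white. Then each $\bar v_i$ has ends of the same color, and $\bar c$ has ends of different colors.

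It follows that the image of $\mu$ in $\Mod(S^2,6)$ fixes both ends of $\bar c$. So it is given by a braid $\beta\in B_4$ supported in the disk complementary to $\bar c$. Writing $|\beta|$ for the exponent sum, Theorem~\ref{HS} becomes
\begin{equation}\label{sig}
15\,\sigma(X)=-9k-|\beta|.
\end{equation}

\begin{lem}\label{even}
If there are three points of each color, then $\sigma(X)=0$.
\end{lem}

\begin{proof}
For a color-preserving braid, let $s$ and $d$ be the signed numbers of crossings between strands of the same color and of different colors. The kernel of $B_6\to\Mod(S^2,6)$ is generated by the full twist, with $(s,d)=(12,18)$, and by braids in which one strand encircles the other five, with $(s,d)=(4,6)$. Thus $3s-2d$ descends to a homomorphism on the color-preserving subgroup of $\Mod(S^2,6)$. Its value on each of our half twists is $3$, so
\[ 3k=3s(\beta)-2d(\beta). \]

The braid $\beta$ acts as $\pm1$ on the homology of the lower side torus. So its image under the standard map $B_4\to B_3$ is a power of the full twist. The strands of $B_3$ correspond to the three ways of splitting four points into two pairs, and one of them is the splitting by color. A crossing in $B_4$ maps to a crossing involving this strand exactly when it is between different colors. In the full twist of $B_3$, four of the six crossings involve a given strand. Hence $d(\beta)=2s(\beta)$. This gives $s(\beta)=-3k$ and $|\beta|=-9k$, and \eqref{sig} completes the proof.
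\end{proof}

Since $\eu(X)\geq2$, Theorem~\ref{ineq} holds in this case. We may therefore assume that there are five black points and one white point, which we place at infinity. The stabilizer of the white point is $B_5/\langle\Delta^2\rangle$, where $\Delta^2$ is the full twist. Let $b_i\in B_5$ be the positive half twist along $\bar v_i$. Then
\begin{equation}\label{braid}
b_1\cdots b_k=\Delta^{2r}\beta
\end{equation}
for some integer $r$. Comparing exponent sums gives $k=20r+|\beta|$, so \eqref{sig} reads $3\sigma(X)=4r-2k$. With $\eu(X)=k-2$ we get
\begin{equation}\label{two}
2\eu+3\sigma=4(r-1),\qquad 2\eu-3\sigma=4(k-1-r).
\end{equation}
The inequality in Theorem~\ref{ineq} is thus equivalent to the next lemma, which is an estimate for the fractional Dehn twist coefficient.

\begin{lem}\label{twist}
$1\leq r\leq k-1$.
\end{lem}

\begin{proof}
View $B_5$ as the mapping class group of a disk containing the black points. The arc $\bar c$ gives an arc $a$ from a boundary point to a marked point, and $\beta(a)=a$. Isotopy classes of such arcs from this boundary point are totally ordered by the relation of lying to the right \cite{FGRRW,HKM}. The order is $B_5$-invariant, and $b(a')\geq a'$ for every positive half twist $b$ and every arc $a'$. Also $\Delta^2a'>a'$, and every $\Delta^2$-orbit is unbounded in both directions.

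A half twist $b$ fixes some arc $a_0$. Given $a'$, choose $j$ with $\Delta^{2j-2}a_0\leq a'<\Delta^{2j}a_0$. Then
\[ b(a')<b(\Delta^{2j}a_0)=\Delta^{2j}a_0\leq\Delta^2a'. \]
Applying \eqref{braid} to $a$, we find $a\leq\Delta^{2r}a<\Delta^{2k}a$ when $k\geq1$. When $k=0$ we find $r=0$. So it remains to exclude $r=0$.

If $r=0$, then $a=b_1\cdots b_k(a)\geq b_i(a)\geq a$ for all $i$. Hence every $v_i$ is disjoint from $c$. The solid torus $c\x D^2$ then lies in the higher side, and together with the core of the round $2$-handle it forms a closed oriented $3$-manifold in $X$. A curve on the fiber dual to $c$ meets it once. This contradicts $b_1(X)=0$.
\end{proof}

By \eqref{two}, the following proposition completes the proof of Theorem~\ref{ineq}. The idea of changing the axis of a braided surface by a pencil of pseudo-holomorphic lines comes from \cite{O,BO}.

\begin{prop}\label{rigid}
If $r=1$, then $X$ is the total space of a relatively minimal genus one Lefschetz fibration with critical points.
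\end{prop}

\begin{proof}
\emph{Step 1: another description of the branch surface.} Write $S^2\x D^2=B^4\cup H$. Here $H$ is a $0$-framed $2$-handle attached along the braid axis $O$, and its cocore is the white sheet. The black sheets form a positively braided surface $S\subset B^4$. Its boundary is the closure $L\cup A$ of $\Delta^2\beta$, where $A$ is the fifth strand. The branch surface of $N$ consists of $S$, a collar on $L$, and a disk $D_0$ bounded by $A$. This disk is a collar on $A$, followed by the annulus swept out by $\bar c$ and by the cocore of $H$.

Since $r=1$, we may take $O$ and $A$ to be Hopf fibers which lie in a Hopf-fibered solid torus $V$ disjoint from $L$, with the annulus between them also in $V$. Both are isotopic to the core of $V$. So $Z=(V\x I)\cup H$ is a $4$-ball containing $D_0$. As $A$ is parallel to $\partial V$ in $V\setminus O$, we may place $A\x I$ near $\partial V\x I$. Then $D_0$ is obtained from the cocore of $H$ by dragging its boundary through $\partial Z$. Hence $D_0$ is an unknotted disk in $Z$.

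An isotopy of $O$ to $A$ in $V$ identifies $Z$ with the result of attaching a $0$-framed $2$-handle to $V\x I$ along $A$. The core of that handle is also an unknotted disk bounded by $A$, and unknotted disks with the same boundary are isotopic rel boundary. We conclude that $N$ is the double branched cover of the pair
\[ Q=B^4\cup(\text{$0$-framed $2$-handle along }A),\qquad B=S\cup(\text{core}), \]
where $B$ includes the collar on $L$. The cover is determined by the pair, because $Q\cong S^2\x D^2$ is simply connected.

\emph{Step 2: a symplectic model.} Take affine coordinates $(z,w)$ on $\CP$, and let $\ell_0$ be the line $z=0$. Place $S$ over $\{1\leq|z|\leq\infty\}$ as a braided surface for the projection $z$, holomorphic near its branch points. The fiber coordinate at $z=\infty$ is $w/z$, and the change of coordinate absorbs the factor $\Delta^2$. So over $|z|=1$ we may assume that the fifth strand is a constant $w=w_0$, while the other four lie in $|w|<|w_0|$. Extend $S$ over $|z|\leq1$ by the disk $w=w_0$ and by the cone from $(0,0)$ on the other four strands, smoothing along $|z|=1$. Then rescale $w$ by a small $\epsilon>0$. All tangent planes of the resulting surface $\hat S$ are within $O(\epsilon)$ of complex lines.

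Let $p=(0,\epsilon w_0)$, and consider the lines $\ell_t=\{z=t(w-\epsilon w_0)\}$ through $p$. Fix $t_0>0$ so small that, for $0<|t|\leq t_0$, the line $\ell_t$ meets $\hat S$ only at $p$ and in four transverse points of the cone. Blow up $p$, and remove the proper transforms of the $\ell_t$ with $|t|<t_0$. What remains is $B^4$ with a $0$-framed $2$-handle attached along the Hopf fiber $A$ over $p$, and the disk $w=\epsilon w_0$ gives the core of this handle. So what remains is a copy of $(Q,B)$.

There is an almost complex structure $J$ on $\CP$, standard near $p$ and $C^0$-close to the standard structure $J_0$, for which $B$ and the lines $\ell_t$ with $|t|\leq t_0$ are holomorphic. To see this, note that $B$ is already complex near $p$ and near its branch points. Along the rest of $B$, choose a nearly vertical complex line field $P$ that is tangent to these $\ell_t$. The planes $TB$ are graphs of real linear maps $\lambda\colon P^\perp\to P$ with small antilinear part. Add to $J_0$ the off-diagonal term $\lambda J_0-J_0\lambda$, cut off near $B$. The resulting $J$ preserves both $P$ and $TB$.

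\emph{Step 3: the elliptic fibration.} The structure $J$ is tamed by the Fubini--Study form. By Gromov's theorem \cite{Gr}, the $J$-lines through $p$ are the fibers of a smooth $S^2$-bundle on the blow-up at $p$. The lines $\ell_t$ with $|t|\leq t_0$ are among them. So we get an $S^2$-bundle $\pi\colon Q\to D^2$ whose boundary fibers meet $B$ in four points.

No component of $B$ is a fiber of $\pi$. Such a component would be closed, so it would come from a component of $S$ bounded by $A$ alone. This is impossible, since $\operatorname{lk}(A,L)=4$. By positivity of intersections \cite[Appendix E]{MS}, the restriction $\pi|_B$ is an orientation-preserving local diffeomorphism outside finitely many points. At each of these points it has the form $\zeta\mapsto\zeta^j+O(|\zeta|^{j+1})$ in suitable coordinates. After a small isotopy, $B$ is therefore a four-sheeted braided surface with simple positive branch points. Its double cover $N$ is a relatively minimal genus one Lefschetz fibration over the disk.

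The boundary $\partial N$ is a $3$-torus, so the boundary monodromy of this fibration is trivial. The new fiber and the old fiber in $\partial N$ both cover generators of $H_2(S^1\x S^2)$, so they are homologous up to sign. The curve that bounds a disk in the lower side $T^2\x D^2$ meets the old fiber once. Hence it is isotopic to a section of the new fibration on $\partial N$, and the new fibration extends over $X$. It has $\eu(X)>0$ critical points.
\end{proof}

\section{Upper bounds for connected sums}\label{Upper}

We first show how to add a $\K$ summand in the presence of two negative Lefschetz points. The argument uses the fibered connected sum of \cite{ADK,P,B1}, and is close in spirit to the arguments of Gompf \cite{Go} on sums of oppositely oriented elliptic surfaces.

\begin{lem}\label{trade}
Let $W\to D^2$ be a fibration with closed fibers whose only singularities are two negative Lefschetz points, with vanishing cycles $x,y$ that meet once. Then $W\#\K$ admits a fibration which agrees with the given one near the boundary and has the following singularities:
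\begin{itemize}
\item one fold circle without cusps, which bounds a hole of regular values;
\item $22$ positive Lefschetz points, with vanishing cycles alternately $x$ and $y$.
\end{itemize}
\end{lem}

\begin{proof}
Let $T$ be a one-holed torus neighborhood of $x\cup y$. The sub-fibration $P\subset W$ with fiber $T$ is a $4$-ball, since its two Lefschetz handles cancel the $1$-handles of $T\x D^2$. Its boundary open book has monodromy $(t_xt_y)^{-1}$, for a suitable naming of the curves. The rest of $W$ is a product. So it suffices to construct such a fibration on a punctured $\K$, inducing this open book on the boundary.

Take the elliptic fibration $\pi$ on $\K$ with monodromy $(t_xt_y)^{12}$, and a fibered neighborhood $\nu$ of a section. Split the base into a disk $D'$ containing two consecutive critical values and a disk $D''$ containing the other $22$. Then $P'=\pi^{-1}(D')\setminus\nu$ is a $4$-ball, and its boundary open book has page $T$ and monodromy $t_xt_y$. The complement of $P'$ is the union of $\pi^{-1}(D'')$ and $\nu|_{D'}\cong D^2\x D'$. If we separate $D'$ from $D''$ by an annulus, these two pieces become disjoint, and they are joined by a round $1$-handle, namely the part of $\nu$ over the annulus.

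Map both pieces onto $D''$: the first by $\pi$, and the second by the projection followed by the reflection $D'\to D''$. The round handle is attached along a section of each boundary fibration. So the map extends over it, onto a larger disk, with one fold circle. The fibers inside the fold are the disjoint union of a torus and a disk, and the fibers outside are their connected sum $T$. On the boundary we see the open book of $P'$, traversed in the direction of $\partial D''$. Its monodromy is $(t_xt_y)^{-1}$, as required. Finally, push the $22$ Lefschetz points across the fold.
\end{proof}

Two births supply the negative points that this lemma needs. The new positive points can then be used to restore the cusps that were spent, and this is what allows many summands to share the same two folds.

\begin{lem}\label{block}
Let $F$ be a closed connected surface of genus $g$, and let $Y$ be $\K$ or $\Kb$. Then $(F\x D^2)\#Y$ admits a fibration over $D^2$ which is the projection near the boundary and has the following singular image:
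\begin{itemize}
\item two nested circles, $Z_1$ outside and $Z_2$ inside, each with two cusps, across which the genus rises from $g$ to $g+1$ and then to $g+2$;
\item inside $Z_2$, some Lefschetz values and the boundary of one hole.
\end{itemize}
\end{lem}

\begin{proof}
By reversing orientations, it is enough to treat $Y=\K$. Create $Z_1$ by a birth. Unsink one of its cusps into a negative Lefschetz point. Its vanishing cycle $x$ meets that of $Z_1$ once. Next to this point, create $Z_2$ by a second birth, and unsink one of its cusps into a negative Lefschetz point. Its vanishing cycle $y$ meets the vanishing cycle $\alpha$ of $Z_2$ once.

The genus $g+2$ fiber is obtained from the genus $g+1$ fiber by attaching a small handle with meridian $\alpha$. The curve $y$ runs once over this handle and returns along an arc between its feet. Isotope $x$ so that it misses the feet and crosses this arc once, and push the first Lefschetz point across $Z_2$. Inside $Z_2$ we now have two negative points, where $x$ meets $y$ once and is disjoint from $\alpha$. Apply Lemma~\ref{trade} to a disk containing both.

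Choose two of the new positive points, with vanishing cycles $x$ and $y$. The first can be pulled back across $Z_2$, along the route of the push, because $x$ is disjoint from $\alpha$. It can then be sunk into $Z_1$. The second can be sunk into $Z_2$, because $y$ meets $\alpha$ once. Both circles now have two cusps again.
\end{proof}

\begin{thm}\label{plus3}
Let $M$ be any connected sum of copies of $\K$, $\Kb$, $S^2\x S^2$, $\CP$ and $\CPb$. Then $g(X\#M)\leq g(X)+3$ for every closed oriented $4$-manifold $X$. In particular $g(M)\leq4$.
\end{thm}

\begin{proof}
Let $g=g(X)$. By Lemma~\ref{holes}, $X$ has an SPWF of genus $g+1$. Its singular circle $Z_0$ has a cusp, and its lower side has fibers of genus $g$. Over disjoint disks in the lower side, insert one fibration from Lemma~\ref{block} for each $\K$ or $\Kb$ summand of $M$. If there are no such summands, insert two nested births instead.

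The cusps of $Z_0$ and of all the outer circles $Z_1$ point into the genus $g$ region. Each $Z_1$ has two cusps, so we can merge all of these circles in a chain, starting at $Z_0$. Call the result $C_1$. The genus $g+1$ region is now connected, and the cusps of all the inner circles $Z_2$ point into it. Merge these in a chain too. The result is a circle $C_2$ with two cusps.

The lower side of $C_1$ is a disk of regular values. Unsink any cusps of $C_1$ and apply a flip-and-slip to it. This gives a circle with four cusps that point into the genus $g+1$ region, and we merge it with $C_2$. Now the genus $g+2$ region is connected, and its complement is a union of disjoint holes. One hole has fibers of genus $g+1$, and the others come from Lemma~\ref{block}.

Unsink a cusp, and add the $S^2\x S^2$, $\CP$ and $\CPb$ summands of $M$ by introducing Lefschetz points in the genus $g+2$ region, as in Section~\ref{Prelim}. Lemma~\ref{holes} then gives $g(X\#M)\leq g+3$. For the last claim take $X=S^4$, which has broken genus one \cite{ADK,B}.
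\end{proof}

\section{Broken genera of standard and exotic spin $4$-manifolds}\label{Values}

Recall from \cite{B} that $g(\K)=1$ and $g(\Kb)=2$. Our main theorem treats the other manifolds $X_{m,n}$.

\begin{thm}\label{main}
Let $m\geq1$ and $n\geq0$, with $(m,n)\neq(1,0)$. The broken genera of $X_{m,n}=\#m\K\,\#\,n(S^2\x S^2)$ and of $\overline X_{m,n}$ are as follows.
\[
\begin{array}{l|c|c}
 & g(X_{m,n}) & g(\overline X_{m,n})\\ \hline
n\geq m & 2 & 2\\
n=m-1\geq1 & 3 & 2\text{ or }3\\
1\leq n\leq m-2 & 3 & 3\\
n=0,\ m=2 & 3 & 3\\
n=0,\ m\geq3 & 3\text{ or }4 & 3\text{ or }4
\end{array}
\]
\end{thm}

\begin{proof}
Each of these manifolds is a connected sum of two manifolds with $b^+>0$, so its Seiberg--Witten invariants vanish. Hence none of them is an $E(2l)$, and all have broken genus at least two by Proposition~\ref{genusone}. With either orientation,
\[ 2\eu-3|\sigma|=4(n-m+1). \]
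By Theorem~\ref{ineq}, the broken genus is at least three when $n\leq m-2$. When $n=m-1$, the manifold $X_{m,n}$ satisfies $2\eu=-3\sigma$, so the second part of that theorem gives $g(X_{m,n})\geq3$. This proves all the lower bounds.

Suppose that $n\geq m$. It is known that $E(2m)\#(S^2\x S^2)\cong X_{m,m}$ \cite{Go}. Adding $n-m+1$ pairs of opposite Lefschetz points to the elliptic fibration on $E(2m)$ therefore gives a genus one fibration on $X_{m,n}$ without folds. Lemma~\ref{holes} gives the bound two with both orientations.

If $n\geq1$, apply Theorem~\ref{plus3} with $X=S^2\x S^2$, which has broken genus zero. This gives the bound three with both orientations. If $n=0$, the same theorem gives the bound four.

Finally, take the fibered connected sum \cite{P,B1} of two elliptic fibrations on $\K$. The resulting fibration on $\K\#\K$ has genus two fibers over a disk. The complementary disk is a hole, over which the regular fibers are pairs of tori. Lemma~\ref{holes} gives the bound three with both orientations.
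\end{proof}

We now turn to other smooth structures.

\begin{thm}\label{exotic}
A smooth $4$-manifold that is homeomorphic but not diffeomorphic to $E(2m)$ has broken genus at least three. There are infinitely many pairwise non-diffeomorphic exotic $\K$ surfaces of broken genus exactly three.
\end{thm}

\begin{proof}
The first claim follows from Theorem~\ref{ineq}, since $2\eu=-3\sigma$ for $E(2m)$.

For the second, write $\K$ as the fiber sum of two copies of $E(1)$, with neck $S^1\x T^2\x[0,1]$. Let $x$ be an essential simple closed curve in $T^2\x\{\frac12\}$. The torus $S^1\x x$ is the fiber of a nucleus in $\K$ \cite[Section 3.3]{GS}. Let $Y_p$ be the result of $p$-surgery on $x$ in $T^2\x[0,1]$, relative to the surface framing. Replacing the neck by $S^1\x Y_p$ is a logarithmic transform of multiplicity $p$. For odd $p\geq3$, the resulting manifolds $\K_p$ are homeomorphic to $\K$, and they are distinguished from $\K$ and from each other by their Seiberg--Witten invariants \cite{FS}.

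Consider a regular neighborhood of the union of $T^2\x\{0\}$, the curve $x$, and a vertical arc between them. It is a compression body with one $1$-handle, and it remains one after the surgery. Its complement is also a compression body, compressed by the annulus $x\x[0,\frac12]$ cut along the arc. So $Y_p$ has a Morse function with one critical point of index one, one of index two, and a genus two level between them. Crossing with $S^1$ gives a fibration on $\K_p$ with genus two fibers over an annulus and two holes. By Lemma~\ref{holes}, $g(\K_p)\leq3$.
\end{proof}

Thus the value two is never attained in the homeomorphism class of $E(2m)$. Moreover, for $m\geq2$ the standard manifold $X_{m,m-1}$ in this class has broken genus three, while its exotic copy $E(2m)$ has broken genus one.

\section{Remaining questions}

Our methods leave two families in Theorem~\ref{main} undetermined.

\begin{problem}\rm
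For $m\geq3$, is the broken genus of $\#m\K$ three or four?
\end{problem}

\noindent The genus three fibrations of Section~\ref{Upper} are built on a homologically essential sphere fiber, which is supplied by an $S^2\x S^2$ summand. We do not know how to dispense with it.

\begin{problem}\rm
For $m\geq2$, does $\#m\Kb\,\#\,(m-1)(S^2\x S^2)$ admit a genus two SBLF?
\end{problem}

\noindent By \eqref{two}, such a fibration would have $r=k-1$. This is the other extreme case of Lemma~\ref{twist}, to which the argument of Proposition~\ref{rigid} does not apply.

\begin{problem}\rm
Is the broken genus bounded on simply-connected $4$-manifolds?
\end{problem}

\noindent By Theorem~\ref{plus3}, a sequence with unbounded broken genus cannot be obtained by summing a fixed manifold with standard blocks.

\begin{thebibliography}{FGRRW}

\bibitem[ADK]{ADK} D. Auroux, S. Donaldson and L. Katzarkov, \emph{Singular Lefschetz pencils}, Geom. Topol. 9 (2005), 1043--1114.

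\bibitem[B1]{B1} R. \.I. Baykur, \emph{Topology of broken Lefschetz fibrations and near-symplectic four-manifolds}, Pacific J. Math. 240 (2009), 201--230.

\bibitem[B2]{B2} R. \.I. Baykur, \emph{Existence of broken Lefschetz fibrations}, Int. Math. Res. Not. (2008), Art. ID rnn 101.

\bibitem[B3]{B} R. \.I. Baykur, \emph{Broken Lefschetz fibrations and smooth structures on $4$-manifolds}, arXiv:1205.5439.

\bibitem[BK]{BK} R. \.I. Baykur and S. Kamada, \emph{Classification of broken Lefschetz fibrations with small fiber genera}, arXiv:1010.5814.

\bibitem[BS]{BS} R. \.I. Baykur and O. Saeki, \emph{Simplifying indefinite fibrations on $4$-manifolds}, arXiv:1705.11169.

\bibitem[Be]{Be} S. Behrens, \emph{On $4$-manifolds, folds and cusps}, arXiv:1205.5192.

\bibitem[BO]{BO} M. Boileau and S. Orevkov, \emph{Quasi-positivit\'e d'une courbe analytique dans une boule pseudo-convexe}, C. R. Acad. Sci. Paris 332 (2001), 825--830.

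\bibitem[FGRRW]{FGRRW} R. Fenn, M. Greene, D. Rolfsen, C. Rourke and B. Wiest, \emph{Ordering the braid groups}, Pacific J. Math. 191 (1999), 49--74.

\bibitem[FS]{FS} R. Fintushel and R. Stern, \emph{Rational blowdowns of smooth $4$-manifolds}, J. Differential Geom. 46 (1997), 181--235.

\bibitem[Go]{Go} R. Gompf, \emph{Sums of elliptic surfaces}, J. Differential Geom. 34 (1991), 93--114.

\bibitem[GS]{GS} R. Gompf and A. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Graduate Studies in Math. 20, Amer. Math. Soc., 1999.

\bibitem[Gr]{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem[H1]{H1} K. Hayano, \emph{On genus-$1$ simplified broken Lefschetz fibrations}, Algebr. Geom. Topol. 11 (2011), 1267--1322.

\bibitem[H2]{H2} K. Hayano, \emph{A note on sections of broken Lefschetz fibrations}, arXiv:1104.1037.

\bibitem[H3]{H3} K. Hayano, \emph{Complete classification of genus-$1$ simplified broken Lefschetz fibrations}, Hiroshima Math. J. 44 (2014).

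\bibitem[HS1]{HS1} K. Hayano and M. Sato, \emph{Four-manifolds admitting hyperelliptic broken Lefschetz fibrations}, arXiv:1110.0161.

\bibitem[HS2]{HS2} K. Hayano and M. Sato, \emph{A signature formula for hyperelliptic broken Lefschetz fibrations}, arXiv:1110.5286.

\bibitem[HKM]{HKM} K. Honda, W. Kazez and G. Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007), 427--449.

\bibitem[L]{L} Y. Lekili, \emph{Wrinkled fibrations on near-symplectic manifolds}, Geom. Topol. 13 (2009), 277--318.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, Amer. Math. Soc. Colloq. Publ. 52, 2004.

\bibitem[O]{O} S. Orevkov, \emph{Markov moves for quasipositive braids}, C. R. Acad. Sci. Paris 331 (2000), 557--562.

\bibitem[P]{P} T. Perutz, \emph{Lagrangian matching invariants for fibred four-manifolds: I}, Geom. Topol. 11 (2007), 759--828.

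\bibitem[St]{St} A. Stipsicz, \emph{Spin structures on Lefschetz fibrations}, Bull. London Math. Soc. 33 (2001), 466--472.

\bibitem[W]{W} J. Williams, \emph{The $h$-principle for broken Lefschetz fibrations}, Geom. Topol. 14 (2010), 1015--1063.

\end{thebibliography}
\end{document}
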